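# Marked length spectrum rigidity for finite-dimensional CAT(0) cube complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an essential, hyperplane-essential cubulation of an arbitrary group is determined up to equivariant isometry by its ℓ¹ length function. Beyrer and Fioravanti proved this for hyperbolic groups and for irreducible complexes without free faces. We deduce it from a rigidity theorem that allows free faces and assumes neither local finiteness, cocompactness, properness nor irreducibility.

## 1. Introduction

All cube complexes are CAT(0) and finite-dimensional. They need not be locally finite. Groups act by cubical automorphisms, $d$ is the ℓ¹ metric, and the *length function* of $\Gamma\curvearrowright X$ is $\ell_X(g)=\inf_{x\in X}d(x,gx)$.

For a halfspace $h$, write $h^*$ for its complement and $\hat h$ for its hyperplane. A *quarterspace* is an intersection of two transverse halfspaces. Every complex is canonically a finite product of irreducible factors [CS, §2.5]. An action is:

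- *essential* if, for every halfspace $h$, an orbit contains points of $h$ arbitrarily far from $\hat h$;
- *hyperplane-essential* if each hyperplane stabiliser acts essentially on its hyperplane;
- *non-elementary* if it has no finite orbit in $X$ or in the visual boundary;
- *semisimple* if the finite-index subgroup preserving all irreducible factors acts non-elementarily on each factor that is not a line.

A *cubulation* is a proper cocompact action.

### Previous results

Minimal semisimple actions on trees are determined by their length functions [CM, AB]. Charney and Margolis [ChM] proved an analogue for two-dimensional right-angled Artin groups. In arbitrary dimension, the best results I know are due to Beyrer and Fioravanti. They show that $\ell_X=\ell_Y$ forces an equivariant isomorphism $X\cong Y$ in two cases.

1. [BF1, Theorem A] The complexes are irreducible, have no free faces and admit proper cocompact group actions. The $\Gamma$-actions are non-elementary and essential (equivalently here, ℓ¹-minimal).
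2. [BF2, Corollary B] The group $\Gamma$ is non-elementary hyperbolic, and both actions are essential, hyperplane-essential cubulations.

For "sector-heavy" complexes they also obtain an isometry between certain sets of vertices [BF1, Theorem G]. That partial result is neither used nor subsumed here.

### New results

**Theorem 1.** *Let a group $\Gamma$ act essentially and semisimply on $X$ and $Y$. Suppose that both actions satisfy:*

- **(Q)** *every $\Gamma$-orbit of vertices meets every quarterspace;*
- **(T)** *no three pairwise transverse hyperplanes have pairwise commensurable stabilisers in the full automorphism group of the complex.*

*If $\ell_X=\ell_Y$, then the cubical subdivisions of $X$ and $Y$ are equivariantly isomorphic, so $X$ and $Y$ are equivariantly isometric. If $X$ has no line factor, there is a unique equivariant isomorphism $X\to Y$.*

Section 7 shows that no hypothesis can be omitted and that "three" cannot be replaced by "four".

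**Corollary 2.** *Let $X,Y$ be irreducible complexes on which $\operatorname{Aut}X$ and $\operatorname{Aut}Y$ act hyperplane-essentially. If essential non-elementary actions of $\Gamma$ on $X$ and $Y$ have the same length function, there is a unique equivariant isomorphism $X\to Y$.*

This contains result 1, since the automorphism group of a cocompact complex without free faces acts hyperplane-essentially [BF1, §2.2].

**Corollary 3.** *Essential, hyperplane-essential, semisimple actions are determined up to equivariant isometry by their length functions. In particular, this holds for all essential, hyperplane-essential cubulations of every group.*

This removes hyperbolicity from result 2. Every group with a cubulation has one of this kind [CS, HT].

Condition (T) is automatic in dimension at most two, and (Q) is automatic for vertex-transitive actions. So Theorem 1 also covers cubulations that are not hyperplane-essential, such as the Davis complex of $(\mathbb Z/2)^2*(\mathbb Z/2)^2$. It thus goes beyond result 2 even for hyperbolic groups.

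As in [BF1, BF2], edge lengths may vary. Throughout the proof, edges dual to a hyperplane $c$ have length $\mu(c)>0$, where $\mu$ is $\Gamma$-invariant. Automorphism groups and all hypotheses other than $\ell_X=\ell_Y$ refer to the underlying unweighted complexes. With weights, the conclusion is an equivariant isometry.

### Method

Following [BF1, §4], which adapts arguments of Otal and Kim, we turn lengths into cross ratios on a common boundary. Section 3 does this for products and without local finiteness.

The main new step is in Section 4. Limits of automorphisms of $X$ discard certain hyperplanes of $X$ and keep the others. These automorphisms need not act on $Y$, yet we show that the limits have the same kind of effect on $Y$. This splits the equality of cross ratios into pieces, each supported on one commensurability class in each complex. By (T), each piece is a weakly compatible split system in the sense of Bandelt and Dress [BD], and we adapt their uniqueness theorem.

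## 2. Preliminaries

The Roller compactification $\overline X$ is the closure of the vertex set in the product, over all hyperplanes, of their two-element sets of sides. It is compact Hausdorff. We regard halfspaces as clopen subsets, and they generate the topology.

A hyperplane *cuts* a set if both its sides meet that set. Write $W(S|S')$ for the set of hyperplanes separating $S$ from $S'$, and $\mu W(S|S')$ for its total weight. Write $b\Subset a$ if $b\subsetneq a$ are halfspaces and no hyperplane cuts both $b$ and $a^*$. This says that $\hat a$ and $\hat b$ are strongly separated. Fix a base vertex $o$.

We use the following known facts.

**(F1)** Every automorphism fixes a vertex of the cubical subdivision or translates along a combinatorial geodesic line in it [Hg]. Hence $\ell(g)=\lim d(o,g^no)/n$, also with weights. In particular, $\ell$ is additive over invariant product decompositions.

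**(F2)** Suppose $\Gamma$ acts essentially and non-elementarily on an irreducible complex. Then each halfspace $h$ has a translate inside $h^*$, and $ga\Subset a$ for some $g\in\Gamma$ and some halfspace $a$. These statements follow from the Flipping Lemma, Double Skewering Lemma and Irreducibility Criterion [CS, §1.2]. So every orbit in $\overline X$ meets every halfspace. Applying this to finite-index subgroups shows that every orbit in $\overline X$ is infinite.

**(F3)** Let $F,F'$ be finite subsets of a $G$-set. If all points of $F$ have infinite orbits, then $gF\cap F'=\varnothing$ for some $g\in G$. Indeed, finitely many cosets of infinite-index subgroups cannot cover $G$ [N].

A point $x\in\overline X$ is *regular* if it lies in all terms of a chain $a_0\Supset a_1\Supset\cdots$ [F, FLM].

**Lemma 4.** *Let $x$ be regular, with chain $(a_n)$.*

1. *The $a_n$ form a neighbourhood basis of $x$.*
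2. *Each neighbourhood of $x$ contains all but finitely many of the halfspaces that contain $x$ and not $o$.*
3. *If $p\ne x$, the set $W(o|p',x')$ is finite and constant for $(p',x')$ near $(p,x)$ in $\overline X^2$.*

*Proof.* No vertex lies in all the $a_n$. So any given hyperplane cuts $a_n^*$ for large $n$, and then does not cut $a_{n+1}$. This gives (1).

Suppose $o\notin a_n$. A halfspace that contains $x$, omits $o$ and meets $a_n^*$ must contain $a_{n+1}$. Its hyperplane therefore lies in the finite set $W(o|a_{n+1})$. This gives (2).

For (3), choose $n$ with $o,p\in a_n^*$. For $p'\in a_n^*$ and $x'\in a_{n+1}$, the same argument shows that $W(o|p',x')$ consists of those members of $W(o|a_{n+1})$ that separate $o$ from $p'$. ∎

Put $(p|q)=\mu W(o|p,q)$. For regular $y,z$ and $p,q\notin\{y,z\}$, the *cross ratio* of [BFI] is
$$B(p,q;y,z)=(p|y)+(q|z)-(p|z)-(q|y).$$
It is locally constant by Lemma 4. Let $c(\cdot)$ denote the indicator function of the side of the hyperplane $c$ not containing $o$. Expanding gives the finite sum
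$$
\begin{aligned}
B(p,q;y,z)&=\sum_c\mu(c)\,(c(p)-c(q))\,(c(y)-c(z))\\
&=\mu W(p,y|q,z)-\mu W(p,z|q,y).
\end{aligned}\tag{1}
$$

Call $g\in\Gamma$ *contracting* if $ga\Subset a$ for some halfspace $a$. The chains $g^na$ and $g^{-n}a^*$ then define distinct regular fixed points $g^+$ and $g^-$. By Lemma 4(1), $g^n\to g^+$ uniformly on closed sets not containing $g^-$. The inverse of $g$ is contracting, with the two points exchanged.

The next lemma is a version of [BF1, Theorem 4.6] without local finiteness.

**Lemma 5.** *Let $f,g$ be contracting, with $\{f^-,g^-\}\cap\{f^+,g^+\}=\varnothing$, and put $t_n=f^ng^n$. For large $n$, the element $t_n$ is contracting and*
$$\ell(t_n)-\ell(f^n)-\ell(g^n)=2B(f^-,g^-;f^+,g^+).$$
*Moreover $t_n^+\to f^+$ and $t_n^-\to g^-$.*

*Proof.* Choose arbitrarily small disjoint halfspaces $a\ni g^-$ and $b\ni f^+$, and then $b'\Subset b$ containing $f^+$. For large $n$, the set $g^na^*$ lies in a fixed closed neighbourhood of $g^+$ that omits $f^-$. Hence eventually $t_na^*\subseteq b'\Subset a^*$. So $t_n$ is contracting, with $t_n^+\in b$ and $t_n^-\in a$.

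For a contracting element $t$ and vertices $u,v$, let
$$\beta(u,v)=\sum_c\mu(c)\big(|c(u)-c(t^+)|-|c(v)-c(t^+)|\big)=d(u,v)-2\mu W(v|u,t^+).$$
This is a $t$-invariant additive cocycle, so
$$n\beta(o,to)=d(o,t^no)-2(t^{-n}o|t^+).$$
The last term is bounded by Lemma 4(3). Thus
$$\ell(t)=\beta(o,to)=d(o,to)-2(t^{-1}o|t^+).$$

Apply this to $t_n,f^n,g^n$, and use $d(o,t_no)=d(o,f^no)+d(o,g^no)-2(f^{-n}o|g^no)$. Half of $\ell(t_n)-\ell(f^n)-\ell(g^n)$ equals
$$(f^{-n}o|f^+)+(g^{-n}o|g^+)-(f^{-n}o|g^no)-(g^{-n}f^{-n}o|t_n^+).$$
Since $g^{-n}f^{-n}o\to g^-$, Lemma 4(3) finishes the proof. ∎

## 3. A common boundary

Assume the hypotheses of Theorem 1, including $\ell_X=\ell_Y$. Write $X=X_*\times X_e$, where $X_e$ is the product of the line factors, and similarly $Y=Y_*\times Y_e$.

Let $Z_1,\dots,Z_r$ list the irreducible factors of $X_*$ and $Y_*$. Put $\varepsilon_i=1$ for factors of $X$ and $\varepsilon_i=-1$ for factors of $Y$. In this section assume $r\ge1$.

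Let $\Gamma_0$ be the finite-index normal subgroup of elements that preserve all factors and act on the lines by translations. Let $N\trianglelefteq\Gamma$ consist of the elements of $\Gamma_0$ acting trivially on all the lines. Then $N\supseteq[\Gamma_0,\Gamma_0]$, and
$$\sum_i\varepsilon_i\ell_{Z_i}=0\quad\text{on }N.\tag{2}$$

Two points of $\overline Z=\prod\overline Z_i$ are *apart* if they differ in every coordinate. By (F2) and (F3), $\Gamma_0$ can move any finite subset of $\overline Z$ apart from any other.

Let $\mathcal C$ be the set of elements of $N$ that are contracting on every $Z_i$. Results like the next one appear in [FLM, CU]. We give a direct proof, using a metric from [G].

**Lemma 6.** *The set $\mathcal C$ is nonempty.*

*Proof.* For $g\in\Gamma_0$, let $\delta_i(g)$ be the largest size of a $\Subset$-chain of halfspaces of $Z_i$ containing $go$ but not $o$. Each $\delta_i$ is symmetric and subadditive, and it is unbounded by (F2).

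There is a sequence $g_k$ on which all the $\delta_i$ tend to infinity. To see this, suppose inductively that $\delta_i(g_k)\to\infty$ for $i<j$. If $\delta_j(g_k)$ is unbounded, pass to a subsequence. Otherwise $\delta_j(g_k)\le R$ for some $R$. Given $M$, choose $s$ with $\delta_j(s)>M+R$. Then $\delta_i(g_ks)>M$ for all $i\le j$ and large $k$, which completes the induction.

We may assume $\delta_i(g_k)\ge2k+2$. In each factor choose a chain $a_0\Supset\dots\Supset a_{2k+1}$ containing $g_ko$ but not $o$. Put $U_k=a_k$ and $V_k=g_k^{-1}a_{k+1}^*$. Each of these ends a $\Subset$-chain of $k+1$ halfspaces omitting $o$. So any fixed hyperplane cuts neither of them for large $k$.

Fix a nonprincipal ultrafilter on $\mathbb N$. In each factor, $U_k$ and $V_k$ therefore converge to single points $u_i$ and $v_i$, in the sense that every neighbourhood of the point contains almost all the sets. Choose $s\in\Gamma_0$ with $su_i\ne v_i$ for all $i$. For almost all $k$ we have, in every factor,
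$$sg_kV_k^*\Subset sU_k\subseteq V_k^*.$$
So some $f\in\Gamma_0$ is contracting on every factor.

Finally, choose $t\in\Gamma_0$ moving $\{f^+,f^-\}$ apart from itself. By Lemma 5, $f^ntf^{-n}t^{-1}\in\mathcal C$ for large $n$. ∎

Let $\Omega=\{g^+:g\in\mathcal C\}\subseteq\overline Z$, and let $\Lambda$ be its closure. Both sets are $\Gamma$-invariant.

**Lemma 7.**

1. *Given a nonempty open $U\subseteq\Lambda$ and a finite $F\subseteq\overline Z$, there is $g\in\mathcal C$ such that $g^+$ and $g^-$ lie in $U$ and are apart from $F$.*
2. *The pairs $(g^-,g^+)$ with $g\in\mathcal C$ are dense in $\Lambda^2$.*
3. *The projections of $\Omega$ meet every halfspace and every quarterspace of $X_*$ and $Y_*$.*
4. *If $p,q\in\Lambda$ are both apart from $y,z\in\Omega$, then $\sum_i\varepsilon_iB_{Z_i}(p,q;y,z)=0$.*

*Proof.* (1) Take $f\in\mathcal C$ with $f^+\in U$, and $s\in\Gamma_0$ moving $\{f^+,f^-\}$ apart from itself. The conjugate of $f$ by $f^ns$ has fixed points $f^nsf^\pm$. These converge to $f^+$ and are apart from it. So they are eventually apart from $F$.

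(2) This follows from (1) and Lemma 5.

(3) For halfspaces, use (F2). For a quarterspace $h\cap k$ of $X_*$, take three pairwise apart points of $\Omega$. Their median $m\in\overline{X_*}$ is a vertex, since Lemma 4(3) shows that only finitely many hyperplanes separate it from $o$. By (Q), after translating the three points we have $m\in h\cap k$. At least two of them lie in $h$ and at least two in $k$, so one lies in $h\cap k$. The same argument applies to $Y_*$.

(4) Use part (2) to approximate $(p,y)$ by $(f^-,f^+)$ and $(q,z)$ by $(g^-,g^+)$. Then apply Lemma 5, equation (2) and local constancy. ∎

**Lemma 8.** *The factors of $X_*$ can be matched bijectively with those of $Y_*$ so that each matched pair $Z_i,Z_j$ satisfies:*

1. *for $p\in\Lambda$ and $x\in\Omega$, we have $p_i=x_i$ if and only if $p_j=x_j$;*
2. *for $p,q\in\Lambda$ and $y,z\in\Omega$, we have $B_{Z_i}(p,q;y,z)=B_{Z_j}(p,q;y,z)$ whenever both are defined.*

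*Proof.* For $I\subseteq\{1,\dots,r\}$, let $[p,q]_I$ have the coordinates of $p$ on $I$ and those of $q$ elsewhere. The set
$$M_I=\{(p,q)\in\Lambda^2:[p,q]_I\in\Lambda\}$$
is closed and $N$-invariant. Say that $I$ *splits* if $M_I=\Lambda^2$. The splitting sets form a Boolean algebra, because $[p,q]_{I^c}=[q,p]_I$ and $[p,q]_{I\cap J}=[[p,q]_I,q]_J$.

We first show that $I$ splits whenever $M_I$ contains a nonempty open set $U\times V$. Let $U'\times V'$ be any nonempty open subset of $\Lambda^2$. Choose $g\in\mathcal C$ with $g^-\in U$ and $g^+\in V'$. Choose $u\in U'$ and $v\in V$ apart from $g^\pm$. For large $n$ we have $(g^{-n}u,v)\in M_I$, and hence $(u,g^nv)\in M_I\cap(U'\times V')$. So $M_I$ is dense and equals $\Lambda^2$.

Now let $Z_i,Z_j$ be distinct factors of the same complex, and let $g\in\mathcal C$. By Lemma 7(3), Lemma 4(1) and compactness, some $p\in\Lambda$ has $p_i=g_i^-$ and $p_j=g_j^+$. With $I=\{l:p_l=g_l^-\}$, we get $g^np\to[g^-,g^+]_I$. Thus $(g^-,g^+)\in M_I$.

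By Lemma 7(2), the finitely many closed sets $M_I$ with $i\in I$ and $j\notin I$ cover $\Lambda^2$. One of them has nonempty interior, so the corresponding $I$ splits. Therefore each atom of the Boolean algebra contains at most one factor of $X$ and at most one of $Y$.

Let $I$ be an atom. Applying Lemma 7(4) to $p$ and $[q,p]_I$ gives
$$\sum_{i\in I}\varepsilon_iB_{Z_i}(p,q;y,z)=0\tag{3}$$
for $p,q$ apart from $y,z$. By Lemma 7(1) and local constancy, (3) holds whenever its terms are defined.

Let $x=g^+\in\Omega$ and $p\in\Lambda$. Choose $q\in\Omega$ apart from $x$, and $z\in\Omega$ apart from $p,q,g^\pm$. Then $B_{Z_i}(p,q;g^nz,z)$ is defined for large $n$. If $p_i\ne x_i$, it is eventually constant.

If $p_i=x_i$, it tends to $+\infty$. Indeed, three of its Gromov products are eventually constant. The fourth, $(x_i|g^nz_i)$, tends to infinity because $W(o|x_i)$ contains infinitely many $\langle g\rangle$-translates of one hyperplane.

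Taking $p=x$, equation (3) shows that $I$ is not a singleton. So $I$ consists of one factor from each complex, and (3) is assertion 2. Taking $p$ arbitrary gives assertion 1. ∎

## 4. The cross ratio determines the hyperplanes

No common group action is assumed in this section. For a subset $\Omega\subseteq\overline X\times\overline Y$, the *trace* of a halfspace of $X$ or $Y$ is the set of points of $\Omega$ whose corresponding coordinate lies in it.

**Proposition 9.** *Let $X,Y$ be weighted complexes satisfying (T). Let $\Omega\subseteq\overline X\times\overline Y$ consist of pairs of regular points, and let $\Lambda$ be its closure. Assume:*

- **(P1)** *$\Omega$ has no isolated points, and every halfspace has nonempty trace;*
- **(P2)** *distinct points $p\in\Lambda$ and $x\in\Omega$ differ in both coordinates;*
- **(P3)** *$B_X(p,q;y,z)=B_Y(p,q;y,z)$ for $p,q\in\Lambda$ and $y,z\in\Omega\setminus\{p,q\}$.*

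*Then, for every $A\subseteq\Omega$, only finitely many halfspaces have trace $A$. Their total weight is the same in $X$ as in $Y$.*

*Proof.*

**Step 1: betweenness is preserved.** We claim that for $p,q\in\Lambda$ and $x\in\Omega$,
$$W_X(p|q,x)=\varnothing\iff W_Y(p|q,x)=\varnothing.\tag{4}$$
If $x\in\{p,q\}$, this follows from (P2). Otherwise, by (P3), it suffices to prove in each complex that
$$\mu W(p|q,x)=\sup_{z\in\Omega\setminus\{p,q\}}B(p,q;z,x).\tag{5}$$

By (1), $B(p,q;z,x)=\mu W(p,z|q,x)-\mu W(p,x|q,z)$. This is at most the left side of (5).

For the reverse inequality, consider the family of halfspaces containing $p$ and $x$ but not $q$. All but finitely many contain $o$, by Lemma 4(3). So the family has no infinite descending chain, and each member contains a minimal one. Distinct minimal members are transverse, so by finite dimensionality there are finitely many.

The intersection of the whole family is therefore a neighbourhood of $p$. For $z$ in it, $W(p,x|q,z)$ is empty. Also, any finite subset of $W(p|q,x)$ lies in $W(p,z|q,x)$ for $z$ close enough to $p$. Since $\Omega\setminus\{p,q\}$ is dense in $\Lambda$, this proves (5).

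**Step 2: limits of automorphisms.** Fix a hyperplane $c_0$ of $X$. Let $H$ be its stabiliser in $\operatorname{Aut}X$, and let $E_0$ be the set of hyperplanes of $X$ with finite $H$-orbit. We construct a map $\pi:\Omega\to\Lambda$ such that, for hyperplanes $c$ of $X$,
$$c\circ\pi=c\ \text{ if }c\in E_0,\qquad c\circ\pi\text{ is constant if }c\notin E_0.\tag{6}$$

By compactness of $\Lambda^\Omega$, it suffices to arrange (6) on a finite set $F\subseteq\Omega$ and for a finite set $K$ of hyperplanes.

Let $K'$ be the set of hyperplanes in $H\cdot K$ that cut $F$. We claim that $K'$ is finite. There is a uniform bound on the number of hyperplanes separating a member of $H\cdot K$ from $c_0$. If $K'$ were infinite, infinitely many of its members would separate $o$ from a single $x\in F$. Let $(a_n)$ be a chain for the $X$-coordinate of $x$. By Lemma 4(2), every $a_n$ would contain a side of a member of $K'$. But some fixed $a_m$ lies in a side of $c_0$. That member is then separated from $c_0$ by at least $n-m-1$ hyperplanes, contradicting the bound for large $n$.

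Let $H_0\le H$ be the finite-index subgroup preserving each side of each member of $K\cap E_0$. By (F3), some $g\in H_0$ satisfies $g(K\setminus E_0)\cap K'=\varnothing$. Thus no member of $K\setminus E_0$ cuts the set $\{g^{-1}x_X:x\in F\}$.

The projection of $\Lambda$ to $\overline X$ is closed and meets every halfspace. By Lemma 4(1), it contains all regular points. We may therefore choose $\pi(x)\in\Lambda$ with $X$-coordinate $g^{-1}x_X$. This satisfies (6) on $F$ and $K$, as required.

**Step 3: the effect on $Y$.** Let $W$ be the disjoint union of the hyperplane sets of $X$ and $Y$. For $p,q\in\Lambda$, define
$$v_{p,q}\in\{-1,0,1\}^W,\qquad v_{p,q}(c)=c(p)-c(q).$$
These vectors form a compact set $\mathcal V$. Call $E\subseteq W$ *admissible* if $\mathbf 1_E\cdot\mathcal V\subseteq\mathcal V$. The set $W$ is admissible, and so are finite intersections of admissible sets.

We claim that $E_0$ is the $X$-part of an admissible set. By (6), $W_X(\pi x|\pi x',x)=\varnothing$ for all $x,x'\in\Omega$. By (4), the same holds in $Y$.

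Suppose $c\in W$ and $c\circ\pi$ is not constant. For each $x$, there is $x'$ with $c(\pi x')\ne c(\pi x)$. The previous paragraph then forces $c(x)=c(\pi x)$. So the set $E=\{c\in W:c\circ\pi\text{ is not constant}\}$ satisfies
$$\mathbf 1_E\,v_{x,x'}=v_{\pi x,\pi x'}\qquad(x,x'\in\Omega).$$
The vectors $v_{x,x'}$ are dense in $\mathcal V$, so $E$ is admissible. Its $X$-part is $E_0$, by (6) and (P1).

Declare two members of $W$ equivalent if they lie in the same admissible sets. If a hyperplane of $X$ is equivalent to $c_0$, we have just shown that it has finite orbit under $\operatorname{Stab}(c_0)$. Since $c_0$ was arbitrary, equivalent hyperplanes of $X$ have commensurable stabilisers. The same holds for $Y$, by symmetry. Hence (T) gives:

> (∗) No equivalence class contains three pairwise transverse hyperplanes of $X$, or three of $Y$.

**Step 4: the cross ratios agree class by class.** Put $\lambda=\mu$ on hyperplanes of $X$ and $\lambda=-\mu$ on those of $Y$. Fix distinct $x,x',y,y'\in\Omega$. For $E\subseteq W$, set
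$$\sigma(E)=\sum_{c\in E}\lambda(c)\,v_{x,x'}(c)\,v_{y,y'}(c).$$
The summand is supported on a finite set $D\subseteq W$.

Suppose $E$ is admissible, and write $\mathbf 1_Ev_{x,x'}=v_{p,q}$. If $p=q$, then $\sigma(E)=0$. If $p\ne q$, neither point belongs to $\{y,y'\}$. Otherwise, by (P2), a small halfspace around that point would separate $p$ from $q$ without separating $x$ from $x'$. So (P3) and (1) again give $\sigma(E)=0$.

Now let $C$ be an equivalence class. For each $c\in D\setminus C$, choose an admissible set or the complement of one that contains $C$ and omits $c$. The product of their indicator functions agrees with $\mathbf 1_C$ on $D$. It expands as an integer combination of indicators of admissible sets. Therefore $\sigma(C)=0$.

**Step 5: reconstruction within a class.** Fix a class $C$. Let $w_X(S|S')$ be the weight of $C\cap W_X(S|S')$, and define $w_Y$ similarly.

For distinct $x,y,z,t\in\Omega$, consider the three numbers
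$$w_X(x,y|z,t),\qquad w_X(x,z|y,t),\qquad w_X(x,t|y,z).$$
They are finite: for instance, $W_X(x,y|z,t)\subseteq W_X(o|x,y)\cup W_X(o|z,t)$ is a finite set. By Step 4, their differences equal the corresponding differences for $Y$.

Hyperplanes realising different pairings of the four points are transverse. So (∗) shows that the smallest of the three numbers is zero, for both $X$ and $Y$. Hence $w_X(S|S')=w_Y(S|S')$ for all disjoint two-element sets $S,S'$.

Let $A$ be a trace. By (P1), both $A$ and $A^c=\Omega\setminus A$ are infinite. The preceding finiteness shows that only finitely many halfspaces have trace $A$. We claim, as in [BD], that
$$w_X(A|A^c)=\min\{w_X(S|S'):S\subseteq A,\ S'\subseteq A^c,\ |S|=|S'|=2\}.\tag{7}$$

The inequality $\le$ is clear. By the same finiteness, there are finite sets $S\subseteq A$ and $S'\subseteq A^c$, each of size at least two, with
$$C\cap W_X(S|S')=C\cap W_X(A|A^c).$$
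Choose them with $|S|+|S'|$ minimal. Suppose $S$ contains three distinct points $s_1,s_2,s_3$. By minimality, for each $i$ some hyperplane of $X$ in $C$ separates $S\setminus\{s_i\}$ from $S'\cup\{s_i\}$. These hyperplanes realise all three pairings of $s_1,s_2,s_3$ and a point of $S'$, contradicting (∗). So $|S|=2$, and likewise $|S'|=2$. This proves (7).

The same formula holds for $Y$, so $w_X(A|A^c)=w_Y(A|A^c)$. Summing over the classes proves the proposition. ∎

## 5. Proof of Theorem 1

**The factors other than lines.** If $r=0$, then $X_*$ and $Y_*$ are points. Suppose $r\ge1$.

Condition (T) passes to irreducible factors, since the product of their automorphism groups has finite index in the full automorphism group. By Lemmas 7 and 8, the projection of $\Omega$ to each matched pair satisfies (P1)–(P3).

Apply Proposition 9, pull the traces back to $\Omega$, and sum over the pairs. For each $A\subseteq\Omega$, the halfspaces of $X_*$ and of $Y_*$ with trace $A$ form finite sets of the same total weight $m(A)$.

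Suppose the trace of a halfspace $h$ of $X_*$ is contained in that of a halfspace $k$ of $X_*$. By Lemma 7(3), they are not transverse, and both $h\cap k$ and $h^*\cap k^*$ are nonempty. So they are nested. It follows that halfspaces with the same trace form a chain. Halfspaces with different traces are nested exactly when their traces are. The same holds in $Y_*$.

With unit weights, the two chains with trace $A$ have equal size. Match them in order. This gives a bijection between the halfspaces of $X_*$ and $Y_*$ that preserves complements and preserves inclusions in both directions. It is $\Gamma$-equivariant because $\Omega$ is $\Gamma$-invariant. By Sageev–Roller duality [CS, §2.3], it comes from an equivariant isomorphism $X_*\to Y_*$.

With general weights, the two chains determine two finite partitions of $[0,m(A)]$ into consecutive intervals. Subdivide the edges of both complexes according to the common refinement. This is compatible with $\Gamma$ and with $A\mapsto A^c$, and it does not change the metrics. The same matching now gives an equivariant isometry.

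For uniqueness, let an automorphism of $X_*$ commute with $\Gamma$. For $g\in\mathcal C$, the sequence $g^nu$ converges to the same point for every vertex $u$. So the automorphism fixes the projection of $\Omega$ pointwise. It then preserves each of the finite chains above, and hence every halfspace. It is the identity.

**The line factors.** Subtracting lengths now gives $\ell_{X_e}=\ell_{Y_e}$. Identify $X_e=\mathbb R^m$ and $Y_e=\mathbb R^{m'}$. The group $\Gamma_0$ acts through translation homomorphisms $\chi=(\chi_i)$ and $\chi'=(\chi'_j)$. By essentiality, each coordinate has infinite cyclic image.

No two $\chi_i$ are proportional. Indeed, if $\chi_2=t\chi_1$, then $x_2-tx_1$ is bounded on each $\Gamma$-orbit. That orbit would miss a quarterspace, contrary to (Q). The same applies to the $\chi'_j$.

The image of $(\chi,\chi')$ is a lattice in its real span $V$. By homogeneity and continuity, the identity
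$$\sum_i|\chi_i|=\sum_j|\chi'_j|$$
extends to $V$. Absolute values of pairwise non-proportional nonzero linear forms are linearly independent: at a generic point of one kernel, only that function fails to be differentiable. Hence $m=m'$, and there is a unique signed permutation matrix $L$ with $L\chi=\chi'$. In particular, if $X$ has no line factor, neither does $Y$.

Among maps $X_e\to Y_e$ that are affine with signed permutation linear part, the $\Gamma_0$-equivariant ones are exactly $x\mapsto Lx+t$, with $t\in\mathbb R^m$. The finite group $\Gamma/\Gamma_0$ acts affinely on this set by conjugation. A fixed point is a $\Gamma$-equivariant isometry.

With unit weights, place the vertices at $\mathbb Z^m$. The action on the parameter $t$ then preserves the standard cubing. It therefore fixes the centre of a cube, and we may take $t\in\frac12\mathbb Z^m$. This gives an isomorphism of cubical subdivisions. ∎

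## 6. Proofs of the corollaries

Suppose a group $G$ acts hyperplane-essentially on $X$, and let $h,k$ be transverse halfspaces. The stabiliser $G_h$ has index at most two in the stabiliser of $\hat h$, so it acts essentially on $\hat h$. This has two consequences.

**(i) Condition (T) holds.** The $G_h$-orbit of $\hat k$ is infinite, since otherwise $G_h$-orbits would stay within bounded distance of $\hat k$. So no two transverse hyperplanes have commensurable stabilisers in $\operatorname{Aut}X$.

**(ii) The group $G_h$ can move any vertex into $k$.** Indeed, projection to $\hat h$ is $G_h$-equivariant and preserves the sides of $\hat k$.

*Proof of Corollary 2.* The actions are semisimple and have no line factors. Condition (T) holds by (i), with $G=\operatorname{Aut}X$.

To check (Q), let $h,k$ be transverse. By (F2), $h$ contains a regular point, and hence a halfspace $a\Subset h$. By (ii), some $g\in G_h$ makes $ga$ meet $k$. We have $ga\Subset h$, and $\hat k$ cuts $h^*$, so $\hat k$ does not cut $ga$. Thus $ga\subseteq h\cap k$. Every $\Gamma$-orbit meets $ga$, which proves (Q). The same applies to $Y$. ∎

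For cocompact complexes, the fact that quarterspaces contain halfspaces is [Ha, Proposition 1].

*Proof of Corollary 3.* Take $G=\Gamma$. Condition (T) is (i). For (Q), move a vertex into $h$ by essentiality, and then into $h\cap k$ by (ii). It remains to show that an essential, hyperplane-essential cubulation is semisimple.

Otherwise, a finite-index subgroup $\Gamma'$ preserving the factors fixes a point at infinity of a factor $Z$ that is not a line. By [CS, Corollary 4.9], a locally finite irreducible complex with a cocompact essential action fixing a point at infinity has compact hyperplanes. The hyperplanes of $Z$ are also essential, so they are points. Thus $Z$ is a tree without leaves.

Orient $Z$ towards the fixed end, and orient the edges of $X$ parallel to $Z$ accordingly. Each vertex $v$ of $X$ has one outgoing edge and $\iota(v)\ge1$ incoming edges. Summing over the finitely many $\Gamma'$-orbits of vertices and of these edges gives
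$$\sum_v\frac{1}{|\Gamma'_v|}=\sum_e\frac1{|\Gamma'_e|}=\sum_v\frac{\iota(v)}{|\Gamma'_v|}.$$
So $\iota\equiv1$ and $Z$ is a line, a contradiction. ∎

## 7. Sharpness

**Essentiality.** Attaching a pendant edge to each vertex of a tree does not change the length function.

**Semisimplicity.** The group $BS(1,2)$ acts with the same length function on its Bass–Serre tree and on a line.

**Condition (Q).** Let $F_2$ act on its Cayley tree $T$. The diagonal action on $T\times T$ and the action on the subdivision of $T$, with unit edges, both have length function $2\ell_T$. This example is from [BF1].

**Condition (T).** We adapt an example from [BFI]. Let $V=(\mathbb Z/2)^2$ act on the 3-cube by flipping an even number of coordinates. Let it also act on the star with four unit edges, simply transitively on the leaves. The four even vertices of the cube and the four leaves of the star are free orbits, each with all mutual distances equal to $2$.

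Put $\Gamma=V*V$. To each left coset of a free factor, attach a cube along its even vertices, obtaining $X$. Attaching stars along their leaves instead gives a tree $Y$. The two complexes induce the same metric on $\Gamma$, so $\ell_X=\ell_Y$ by (F1).

Both actions are essential non-elementary cubulations on irreducible complexes. Both satisfy (Q), since each quarterspace of $X$ contains an even vertex of the relevant cube and the entire branch attached there. But $X$ and $Y$ are not isometric. Since $\dim X=3$, this also shows that "three" cannot be replaced by "four" in (T).

**Subdivision.** The infinite dihedral group acts on the standard line by reflections in $0$ and $1$, or in $\frac12$ and $\frac32$. These actions have the same length function, but they become equivariantly isomorphic only after subdivision.

## References

- [AB] R. Alperin, H. Bass, *Length functions of group actions on Λ-trees*, Ann. of Math. Stud. 111 (1987), 265–378.
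- [BD] H.-J. Bandelt, A. Dress, *A canonical decomposition theory for metrics on a finite set*, Adv. Math. 92 (1992), 47–105.
- [BF1] J. Beyrer, E. Fioravanti, *Cross ratios on CAT(0) cube complexes and marked length-spectrum rigidity*, arXiv:1903.02447.
- [BF2] J. Beyrer, E. Fioravanti, *Cross ratios and cubulations of hyperbolic groups*, arXiv:1810.08087.
- [BFI] J. Beyrer, E. Fioravanti, M. Incerti-Medici, *CAT(0) cube complexes are determined by their boundary cross ratio*, arXiv:1805.08478.
- [ChM] R. Charney, M. Margolis, *Length functions of 2-dimensional right-angled Artin groups*, arXiv:1103.5328.
- [CM] M. Culler, J. Morgan, *Group actions on ℝ-trees*, Proc. London Math. Soc. 55 (1987), 571–604.
- [CS] P.-E. Caprace, M. Sageev, *Rank rigidity for CAT(0) cube complexes*, Geom. Funct. Anal. 21 (2011), 851–891.
- [CU] M. Clay, C. Uyanik, *Simultaneous construction of hyperbolic isometries*, Pacific J. Math. 294 (2018).
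- [F] T. Fernós, *The Furstenberg–Poisson boundary and CAT(0) cube complexes*, Ergodic Theory Dynam. Systems 38 (2018).
- [FLM] T. Fernós, J. Lécureux, F. Mathéus, *Random walks and boundaries of CAT(0) cubical complexes*, Comment. Math. Helv. 93 (2018).
- [G] A. Genevois, *Hyperbolicities in CAT(0) cube complexes*, arXiv:1709.08843.
- [Ha] M. Hagen, *Large facing tuples and a strengthened sector lemma*, arXiv:2005.09536.
- [Hg] F. Haglund, *Isometries of CAT(0) cube complexes are semi-simple*, arXiv:0705.3386.
- [HT] M. Hagen, N. Touikan, *Panel collapse and its applications*, Groups Geom. Dyn. 13 (2019).
- [N] B. H. Neumann, *Groups covered by permutable subsets*, J. London Math. Soc. 29 (1954), 236–248.
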